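# Exact averaging over time-varying directed networks in polynomial time and logarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Push-sum, the standard averaging method for time-varying directed networks, can need exponentially many rounds. The known deterministic polynomial-time alternatives need identifiers, or messages and memory of polynomial size. We give a deterministic algorithm for anonymous agents that computes the exact average in $O(n^4\log n)$ rounds with logarithmic messages and logarithmic memory, without knowledge of the number $n$ of agents. It yields accelerated distributed optimization with polynomial dependence on $n$ and, given a leader, terminating counting in logarithmic space. The design resembles the embedded-generator principle of Tang, Deng and Hong.

## 1. Introduction

### Model

There are $n\ge2$ agents without identifiers. They start together and run the same deterministic algorithm in synchronous rounds. In round $t$, each agent broadcasts one message along its outgoing arcs in a digraph $G_t$. It then reads its incoming messages one at a time and learns its outdegree.

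The sequence $(G_t)$ is arbitrary, except that it is *$B$-strongly connected*: when time is cut into blocks of $B$ rounds, the union of the graphs in each block is strongly connected.

This is the push-sum model, except that we need the outdegree only after sending. Without outdegrees, averaging is impossible [6]. Memory bounds include work space. An algorithm *stabilizes* by round $t$ if all outputs are correct from then on.

### The problem and the best previous results

Push-sum [2] stores and sends two numbers. Its worst-case time bound for accuracy $\varepsilon$ is $n^{O(nB)}\log(1/\varepsilon)$, and optimization methods built on it inherit the exponential factor [3, 5].

The slowdown occurs even on a fixed graph. Take two directed paths with $p=n/2$ vertices each. Add an arc from every vertex back to the start of its path, and from the end of each path to the start of the other. Put input 1 at one start and 0 elsewhere. A random-walk excursion from that start reaches the other path with probability $2^{1-p}$. The push-sum weights on each path always sum to $p$, by symmetry. So for $2^{p-3}$ rounds some estimate is at most half the true mean.

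Nedić and Olshevsky [4, §VI] asked for "a directed average consensus algorithm with polynomial scaling with $n$ on arbitrary time-varying graphs". The best results since then are as follows.

* **Directed networks, large messages.** Viglietta [7] computes the average in $2n-2$ rounds when $B=1$. Di Luna and Viglietta [8] count the agents with termination in $2n-1$ rounds, given leaders. Both store and transmit history trees, whose size is polynomial in $n$.
* **Undirected networks, small messages.** Input frequencies, and counts given a leader, can be computed in $O(n^3B)$ rounds with logarithmic messages [9]. For $B=1$, given a leader or a linear bound on $n$, one-bit messages cost only further logarithmic factors [10]. Both methods use polynomial memory.
* **Undirected networks, small memory.** Metropolis averaging takes nearly quadratic time if degrees are known before sending [5]. Kowalski and Mosteiro [11] count with leaders, logarithmic messages and a logarithmic local cache, in $\widetilde O(n^{2B(1+\epsilon)+3})$ rounds (see [9, §1.2]). Terminating counting with logarithmic messages and memory is listed as Open Problem 13 in [7].
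* **Stronger models.** With identifiers, the inputs can be flooded one at a time [12]. With randomness, there are Monte Carlo approximations [13].

To my knowledge, no polynomial-time algorithm was known in our directed model with logarithmic messages, even with unlimited memory.

### New results

Inputs are integers with $|x_i|<2^b$.

**Theorem 1 (averaging).** The exact mean can be computed with the following guarantees.

| | Agents know | Rounds | Bits per message and per agent |
|---|---|---|---|
| (a) | a bound $T\ge nB$ | halts in $O(n^3T\log n)$ | $O(b+\log T)$ |
| (b) | only $B$ | stabilizes in $O(n^4B\log n)$ | $O(b+\log(nB))$ |
| (c) | nothing about the network | stabilizes in $O(n^4B\log n\,\log(nB))$ | $O(b+\log t)$ in round $t$ |

This answers the question of [4] with a constant number of short registers per agent. The mean has at least $n2^b$ possible values, so the memory in (b) is optimal up to a constant factor when $B\le n^{O(1)}$.

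**Theorem 2 (optimization).** Let agent $i$ hold a differentiable $f_i:\mathbb R^d\to\mathbb R$ with $\|\nabla f_i(y)\|\le\Gamma(1+\|y\|)$. Suppose $f=\frac1n\sum_i f_i$ is 1-strongly convex and $\kappa$-smooth, with minimizer $\|x^*\|\le1$. Given $B$, $\kappa$, $\Gamma\ge1$ and $0<\varepsilon\le\frac12$, the agents stabilize on a common $x$ with $f(x)-f(x^*)\le\varepsilon$ within
$$O\big(n^4B\log n+n^2B\sqrt\kappa\,\log(\kappa/\varepsilon)\big)$$
rounds. Messages and memory have $O(d\log(ndB\kappa\Gamma/\varepsilon))$ bits.

**Theorem 3 (counting).** Suppose exactly one agent is marked as leader and $B$ is known. Then all agents can output $n$ and halt within $O(n^4B\log n)$ rounds, with messages and memory of $O(\log(nB))$ bits.

This answers Open Problem 13 of [7], and does so for directed networks.

**Theorem 4 (more memory).** Suppose $B$ is known and memory polynomial in $n,B,b$ is allowed. With messages of $O(b+\log(nB))$ bits, the frequencies of all input values can be computed with stabilization in $O(n^3B)$ rounds. On undirected networks, $O(n^2B)$ rounds suffice. Given $T\ge nB$, there are halting versions that take $O(n^2T)$ and $O(nT)$ rounds, with $\log T$ in place of $\log(nB)$.

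The undirected bound improves the cubic bounds of [9, 10] by a factor of $n$, although it does not include the termination without a size bound that [9] obtains from a leader.

### Method and credit

Tang, Deng and Hong [1] solve an optimization problem for complicated agents in two separate parts. An idealized *generator*, embedded in every agent, produces the solution. A *tracking layer* with one tuning parameter makes the real system follow it.

Our design has a similar separation. Our generator is a sequential program for an idealized machine, and the tuning parameter is a flooding time. The real network is used to keep the copies of the generator in agreement and to take measurements. Its mixing time never enters.

Cut measurements and class refinement come from [10], and the directed conservation law appears in [7]. Doubling a guess after a detected error is used in [9, 10, 12]. The algorithms of [7, 10] store a linear system, which logarithmic memory does not allow. We instead raise integer lower bounds, in the spirit of Laufer [14] and Speer [15], and certify them by a depth-first search [16] that uses each equation once and then forgets it.

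## 2. Generators and the tracking layer

A *generator* is a deterministic program with one public memory and one private memory per agent. Its control flow depends only on the public memory. At no cost, it may update the public memory from itself, and each private memory from itself and the public memory, by a rule common to all agents. It has two instructions.

* **MAX.** Each agent supplies a key, or the smallest symbol $\bot$. The largest key is written to the public memory. Tuples are compared lexicographically, and minima are found by negation.
* **EXCHANGE.** Each agent supplies a message. An adversary picks a strongly connected multigraph with arc multiplicities at most $\beta$. Each agent reads its incoming messages and its outdegree.

A run in which the instructions behave in this way is *legal*.

**Lemma 1 (tracking).** Suppose every legal run halts correctly within $Q$ instructions. Suppose also that, whenever $n\beta\le Z$, it uses keys and messages of at most $w(Z)$ bits and at most $\sigma(Z)$ bits of memory (public plus one private). Here $w,\sigma$ are known increasing functions with $\sigma(Z)\ge w(Z)\ge\log Z$. Then the generator can be implemented so that it

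* (a) halts in $QT$ rounds, if $T\ge nB$ is known;
* (b) stabilizes in $O(QnB)$ rounds, if $B$ is known;
* (c) stabilizes in $O(QnB\log(QnB))$ rounds, with no knowledge of the network.

Messages have $O(w(Z))$ bits and memory is $O(\sigma(Z))$, where $Z=nT$ in (a), $Z=2nB$ in (b), and $Z=4t^2$ in round $t$ in (c).

*Proof.* Every agent keeps a copy of the public memory.

(a) Any $T$ consecutive rounds contain $n-1$ complete blocks. So forwarding the largest key seen for $T$ rounds implements MAX. Repeating a message for $T$ rounds and adding up the outdegrees implements EXCHANGE with $\beta=T$.

In (b) and (c) some runs are illegal, so we impose a cap $Z$. An agent *faults* if it would exceed $w(Z)$ or $\sigma(Z)$, or meets an undefined operation.

(b) Call a block a *step*. Each agent repeats one message throughout a step, so each step is a strongly connected multigraph with $\beta=B$.

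Messages carry a header $(N,\tau,z)$, initially $(1,0,\bot)$. Here $N$ is the *level*, $\tau\le N$ is a timer, and $z$ is the result of the last MAX. In each step, an agent finds the lexicographically largest pair $(N,\tau)$ among its own and the received headers, and acts as follows.

1. If $\tau<N$, it takes the header $(N,\tau+1,\bot)$ and resets the program.
2. If $\tau=N$ and all received headers equal its own, it advances the program by one step, with cap $NB$. MAX takes $N$ steps and EXCHANGE takes one. If the program has halted, the agent keeps sending its header.
3. Otherwise, or on a fault in rule 2, it takes the header $(2N,0,\bot)$.

Let $t_N$ be the first time that level $N$ occurs. Level $2N$ can be created only by an agent that holds or hears $(N,N)$. By induction on $j\le N$, the largest pair at time $t_N+j$ is therefore $(N,j)$, and at least $\min(n,j+1)$ agents hold it.

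If some agent does not hold $(N,N)$ at time $t_N+N$, an arc from a holder to a non-holder creates level $2N$ in the next step. Otherwise all agents start the program together.

An agent with the largest key keeps it throughout a MAX. So if all agents obtain the same result, that result is correct. If they do not, some arc in the next step joins different headers and creates level $2N$. Thus, within $(Q+1)N+1$ steps after $t_N$, either level $2N$ appears, or all agents have halted correctly with equal headers and stay so forever.

If $N\ge n$, all floods succeed and no fault occurs, so the second case holds. Hence all levels are below $2n$. Summing over the levels gives $O(Qn)$ steps.

(c) In stage $j=1,2,\dots$, try implementation (a) from scratch for each $T=1,2,4,\dots,2^j$. Each trial lasts $2^j$ rounds and has cap $4^j$. An agent that faults sits out the trial. At the end of a stage, each agent outputs the result for the largest $T$ whose trial it finished in that stage.

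Once $2^j\ge2QnB$, every trial with $T\ge nB$ is legal, and the one with $nB\le T<2nB$ finishes. So the outputs of this stage and all later stages are correct. The first $j$ stages take $O(j2^j)$ rounds. ∎

## 3. A logarithmic-space generator

### State

The agents are partitioned into nonempty *classes*, named by integers. Class $c$ has an unknown size $n_c$ and a known integer *weight* $a_c$. Put $h_c=a_c/n_c$.

The classes are partitioned into *groups*. A group is named by its smallest class name. We maintain the invariant
$$1\le a_c\le n_c\ \text{ for every class,}\qquad h\text{ is constant on each group.}\tag{I}$$
Write $h_g$ for the value of $h$ on group $g$.

Initially there is one class, with name 1 and weight 1. Names are issued in increasing order, and $\nu$ denotes the last name issued. An agent stores only the data of its own class and group. When there is a single group, the weights are proportional to the class sizes, which is enough for averaging.

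### Three subroutines

**SUM$(u)$**, for private values $u_i$. For each name $c\le\nu$, use MAX to learn whether the class exists, its weight, and the largest and smallest value of $u$ on it. If $u$ has a constant value $u_c$ on every class, return $\sum_c a_cu_c$.

Otherwise *split* the first class on which $u$ is not constant into the agents with the largest value and the rest, and return nothing. Each part gets a new name, weight 1 and a group of its own. What remains of the old group, if anything, is still a group.

SUM costs $O(n)$ instructions and preserves (I). There are at most $n-1$ splits in a run, so $\nu<2n$.

**PROBE$(S)$**, for a nonempty proper set $S$ of agents. In one EXCHANGE, members of $S$ send 1 and the others send 0. Agent $i$ computes
$$r_i=(\text{number of 1s received})-\mathbf 1_{i\in S}\cdot(\text{outdegree of }i).$$
Counting arcs and using strong connectivity gives
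$$\sum_i r_i=0,\qquad r_i\ge0\text{ for all }i\notin S,\qquad r_i>0\text{ for some }i\notin S.\tag{1}$$
Suppose $S$ is a group $g$ and SUM$(r)$ returns $E$. Subtracting $h_g\sum_c n_cr_c=0$ from $E$ gives
$$E=\sum_{c\notin g}(h_c-h_g)\,n_cr_c,\qquad\text{where }r_c\ge0\text{ for }c\notin g.\tag{2}$$

**RAISE$(g)$.** Compute $\gamma=\gcd\{a_c:c\in g\}$ and replace $a_c$ by $a_c+a_c/\gamma$ for all $c\in g$. This costs $O(n)$ instructions.

**Lemma 2.** If $E>0$ in (2), then RAISE$(g)$ preserves (I).

*Proof.* By (2), some class has $h_c>h_g$, so $h_g<1$. The integers $p_c=a_c/\gamma$, for $c\in g$, have gcd 1. They satisfy $n_c=\lambda p_c$ with $\lambda=\gamma/h_g>\gamma$. By Bézout's identity $\lambda$ is an integer, so $\lambda\ge\gamma+1$. The new weights $(\gamma+1)p_c$ are therefore at most $n_c$, and they remain proportional to the sizes. ∎

Integrality is what removes the exponential slowdown: any positive imbalance, however weak the coupling behind it, justifies a full integer step.

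### Sweeps

Sweeps are run only when there are at least two groups.

**SWEEP$(m)$.** Let $W$ be the set of groups with names greater than $\nu-m$, so that $|W|\le m$. Set $\mathrm{visit}(g)=\mathrm{seen}(g)=0$ for all groups and clear all marks. For $t=1,\dots,|W|$:

1. Let $g_t$ be an unvisited group in $W$ with the largest value of seen, breaking ties by name. Set $\mathrm{visit}(g_t)=t$.
2. Run PROBE$(g_t)$ and SUM$(r)$. If a split occurs, end the sweep. If the sum is positive, *mark* $g_t$.
3. For every other group $g$ containing an agent with $r_i>0$, set $\mathrm{seen}(g)=t$. We then write $g_t\to g$.
4. Call a nonempty set of visited, unmarked groups *closed* if no arrow leaves it. If $\{g_s,\dots,g_t\}$ is closed for some $s$, take the largest such $s$, *merge* these groups into one, and end the sweep.

If no split or merge occurred, raise all marked groups.

The arrows are not stored. The set $\{g_s,\dots,g_t\}$ is closed exactly when no marked group has $\mathrm{visit}\ge s$ and no group has $\mathrm{seen}\ge s>\mathrm{visit}$. One MAX tests this. Step 3 takes one MAX per group name. So SWEEP$(m)$ costs $O(mn)$ instructions and uses a constant number of registers.

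Different probes may see unrelated graphs. The proofs below use only (1) and (2).

**Lemma 3.** Every closed set contains a closed set of the form $\{g_u,\dots,g_v\}$.

*Proof.* Let $g_u$ be the first visited member of the closed set $C$. Let $v$ be maximal such that $g_u,\dots,g_v\in C$.

Suppose an arrow leads from this interval to a group $g$ outside it. Then $g\in C$, so $g$ was visited after iteration $v$. At the start of iteration $v+1$, it was an unvisited member of $W$ with $\mathrm{seen}(g)\ge u$. By the selection rule, $\mathrm{seen}(g_{v+1})\ge u$ at that time. So an arrow leads from the interval to $g_{v+1}$, and $g_{v+1}\in C$. This contradicts the choice of $v$. ∎

**Lemma 4.** Sweeps preserve (I), and each merge reduces the number of groups. Let $M$ be the set of groups with minimum $h$. If $M\subseteq W$, the sweep splits a class, merges groups, or raises a member of $M$.

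*Proof.* Equation (2) has the following consequence.

(∗) If $g$ is visited and unmarked, and $h_{g'}\ge h_g$ whenever $g\to g'$, then $h_{g'}=h_g$ whenever $g\to g'$.

Suppose $I=\{g_s,\dots,g_t\}$ is merged. Let $C$ consist of the members of $I$ with the least $h$. Since $I$ is closed, (∗) shows that $C$ is closed. By Lemma 3, it contains a closed interval $\{g_u,\dots,g_v\}$.

That interval was already closed at iteration $v$, and the sweep did not stop before $t$, so $v=t$. The maximality of $s$ gives $u=s$. Hence $C=I$, and the merge preserves (I). By (1), every visited group has an outgoing arrow, so $|I|\ge2$. Raises preserve (I) by Lemma 2.

Finally, suppose $M\subseteq W$ and there is no split or merge. If no member of $M$ were marked, $M$ would be closed by (∗), and Lemma 3 would force a merge. So some member of $M$ is raised. ∎

### The schedule

**BALANCE.** While there is more than one group, run sweeps. Sweeps are numbered $1,2,\dots$ across all calls. Sweep number $j$ is SWEEP$(m_j)$, where $m_j$ is the largest power of two dividing $j$.

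**AVERAGE$(u)$.** Repeat BALANCE followed by SUM$(u)$ until the latter does not split. Return SUM$(u)/$SUM$(1)$.

By (I), the returned fraction is exactly $\frac1n\sum_i u_i$.

**Lemma 5.** All calls to BALANCE together use $O(n^3\log n)$ instructions, even if further splits occur between the calls.

*Proof.* At the start of a sweep, let $M$ be as in Lemma 4. Let $c_0$ be the smallest class name occurring in $M$, and put $\rho=\nu-c_0+1<2n$. Call the sweep *useful* if it splits, merges, or raises a member of $M$.

Other sweeps change neither $M$ nor $\rho$. By Lemma 4, a sweep with $m\ge\rho$ is useful, and such a value of $m$ occurs in any $2\rho$ consecutive sweeps. Each call that runs a sweep ends with a useful one. So the total number $J$ of sweeps satisfies
$$J\le2\sum_{\text{useful sweeps}}\rho.$$

There are fewer than $n$ splits. Each adds at most two groups, so there are fewer than $2n$ merges. These sweeps contribute at most $6n^2$ to the sum.

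For the useful sweeps that raise, note that $\rho$ is the number of integers $j$ with $c_0\le j\le\nu$. Fix $j<2n$. We claim that at most $3n$ of these sweeps satisfy $c_0\le j\le\nu$.

At each such sweep, $\min h$ equals the minimum of $h_c$ over the existing classes with $c\le j$. Once name $j$ has been issued, this minimum cannot decrease, because those classes can only gain weight or disappear. So $\min h$ is nondecreasing along the sweeps under consideration, and it lies in $[0,1]$.

For each of these sweeps, choose one class in a raised member of $M$. Suppose class $c$ is chosen $q_c\ge1$ times. Every raise increases $h_c$ by at least $1/n_c$. So $\min h$ grows by at least $(q_c-1)/n_c$ between the first and last choice of $c$.

The classes containing a given agent $i$ exist during disjoint time intervals. Therefore
$$\sum_{\text{chosen }c\,\ni\, i}\frac{q_c-1}{n_c}\le1.$$
Summing over $i$ gives $\sum_c(q_c-1)\le n$. There are fewer than $2n$ classes in the whole run, so $\sum_c q_c\le3n$, as claimed.

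The raising sweeps thus contribute at most $6n^2$, and $J\le24n^2$. Finally, $\sum_{j\le J}m_j\le J(1+\log_2J)$, and sweep $j$ costs $O(m_jn)$ instructions. ∎

**Corollary 6.** Any $K$ successive calls to AVERAGE, on adaptively chosen integer or integer-vector inputs, use $O(n^3\log n+Kn)$ instructions in total.

*Proof.* Outside BALANCE there are at most $2K+n$ calls to SUM. ∎

**Proof of Theorem 1.** Run AVERAGE$(x)$. Names, weights, stamps and counters are $O(n^2)$. Also $|r_i|\le n\beta$ and $\sum_c a_c\le n$. So a constant number of registers of $O(b+\log(n\beta))$ bits suffices. Apply Lemma 1 with $Q=O(n^3\log n)$. ∎

## 4. Optimization: proof of Theorem 2

We embed Nesterov's method [18] in the generator. Put $q=\lceil\sqrt\kappa\rceil$ and $\theta=1/q$. Starting from $x=v=0$, an exact iteration is
$$y=\frac{x+\theta v}{1+\theta},\qquad g=\nabla f(y),\qquad x^+=y-\theta^2g,\qquad v^+=(1-\theta)v+\theta y-\theta g.$$

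Let $V=f(x)-f(x^*)+\frac12\|v-x^*\|^2$. We recall why $V^+\le(1-\theta)V$. Translate so that $x^*=0$ and $f(x^*)=0$. Smoothness gives $f(x^+)\le f(y)-\frac{\theta^2}{2}\|g\|^2$. Expand $\|v^+\|^2$, using convexity of the squared norm and the identity $\theta((1-\theta)v+\theta y)=(1-\theta)(y-x)+\theta y$. This gives
$$V^+\le(1-\theta)\Big[f(y)+\langle g,x-y\rangle+\tfrac12\|v\|^2\Big]+\theta\Big[f(y)-\langle g,y\rangle+\tfrac12\|y\|^2\Big].$$
The first bracket is at most $V$ by convexity. The second is at most 0 by strong convexity.

The generator keeps $x,v\in\delta\mathbb Z^d$ in public memory. Each agent rounds $\nabla f_i(y)$ to this grid, one call to AVERAGE gives the exact mean of the rounded vectors, and the new iterates are rounded to the grid. The resulting pair is within $3\delta\sqrt d$ of the exact update.

We have $\|\nabla V\|^2\le2q^2V$, so $\sqrt V$ is $q$-Lipschitz in $(x,v)$. Hence
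$$\sqrt{V_{k+1}}\le(1-\theta/2)\sqrt{V_k}+3q\delta\sqrt d.$$
Since $V_0\le q^2$, it follows that
$$\sqrt{V_k}\le q\,e^{-k/(2q)}+6q^2\delta\sqrt d.$$

Take $K=\lceil2q\ln(2q/\sqrt\varepsilon)\rceil$ iterations, and let $\delta$ be the largest power of two not exceeding $\sqrt\varepsilon/(12q^2\sqrt d)$. Then $V_K\le\varepsilon$. All iterates have norm $O(q)$ and all local gradients have norm $O(\Gamma q)$, which gives the stated bit lengths. Corollary 6 and Lemma 1(b) give the round bound. ∎

## 5. Termination with a leader: proof of Theorem 3

To halt safely, the generator must never accept in an illegal run. We add an audit that certifies $n\le N$, where $N$ is the current guess. Its analysis adapts the minimum-ratio argument and the "credit" potential of [8]. Its stack is that of path-based depth-first search [17].

### Trials

For $N=2,4,8,\dots$, run a fresh trial of $CN^4\log N$ steps with cap $NB$. Here $C$ is a sufficiently large constant, and steps are as in Lemma 1(b). EXCHANGE takes one step. For MAX, the keys are flooded for $N$ steps. The leader's result is then flooded for $N$ steps as the *answer*.

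All agents start a trial alive. An agent *dies* if it misses an answer, holds a key larger than the answer, faults, rejects, or hears from a dead agent. Dead agents broadcast "dead" for the rest of the trial. Let $k$ be one plus the number of splits so far. The program rejects whenever a completed SUM finds fewer than $k$ classes.

The following hold in every trial, legal or not.

* Live agents have the same public memory, because all answers come from the leader.
* Live members of a class agree on its weight and its other class data, because these change only in response to public answers. Weights are positive integers.
* If SUM$(u)$ returns a value, that value is $\sum_c a_cu_c$ over all $k$ classes. Here $u_c$ is the value of some member of $c$, and of every member that survives the call.

### The program

First run AVERAGE on the leader flag. Afterwards the leader's class has no other live member. Then alternate BALANCE with the following *pass*. A pass is abandoned if a split occurs.

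1. Compute $A=\mathrm{SUM}(1)$, and reject if $A>N$.
2. For each class of the last completed pass, if there was one, check that its old weight equals the total weight of its current descendants. Reject otherwise. For this, agents remember their class name and weight from that pass, and each check uses one SUM and one MAX.
3. Put each class in its own *cell*, and push one cell on a stack. While there is more than one cell:
   * Probe the top cell, and reject unless SUM$(r)=0$.
   * Choose a class $c$ outside the top cell with $r_c>0$, and reject if there is none.
   * If the cell of $c$ is not on the stack, push it. Otherwise unite it with all cells above it.

After $2N+1$ completed passes, output $A$ and halt.

For step 3, an agent stores only the stack position of its cell. The public memory holds the stack height and the number of classes pushed. Each probe pushes a new class or lowers the stack, so a pass has fewer than $2k$ probes.

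### If $n\le N$, all agents output $n$

The run is legal. The leader's class has size and weight 1, so after BALANCE we have $a_c=n_c$ for all $c$. Hence $A=n$, and by (1) nothing is rejected.

There are $O(N)$ passes, including abandoned ones, and each uses $O(N^2)$ instructions. By Lemma 5, all agents finish together within the trial.

### If any agent outputs, then $n\le N$

Let $\ell_c$ be the current number of live members of class $c$. At the start and end of each completed pass, consider
$$\Phi=\sum_c\min(\ell_c-1,\ a_c).$$
By step 1, $-N\le\Phi\le N$. Deaths do not increase $\Phi$. Refinement between completed passes does not increase it either: by step 2, the terms for the descendants of $c$ sum to at most $\min(\ell_c-1,a_c)$.

So $\Phi$ is unchanged during one of the $2N+1$ passes. Fix that pass, and let $\ell_c$ now denote the counts at its end. No class with $\ell_c\le a_c$ lost a member during the pass, since this would have lowered $\Phi$.

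Let $\mu=\min_c\ell_c/a_c$, and call the classes attaining it *minimal*. The leader's class shows that $\mu\le1$. So no minimal class lost a member.

Suppose a cell $S$ consisting of minimal classes is probed. Every agent that sent a 1 survives the pass. The survivors receive at most as many 1s as were sent, so $\sum_c\ell_cr_c\le0$. Subtracting $\mu\sum_c a_cr_c=0$ gives
$$\sum_{c\notin S}(\ell_c-\mu a_c)\,r_c\le0.$$
All factors are nonnegative. Hence the class chosen after this probe is minimal.

We claim that, throughout the pass, each cell consists entirely of minimal classes or contains none, and every cell above a minimal cell on the stack is minimal. Pushes preserve this by the previous paragraph. If a union involves a minimal cell, then the top cell is minimal. So the chosen cell is minimal, and so are all cells between them. This proves the claim.

The pass ends with one cell, so all classes are minimal and nobody died during the pass. Nobody was dead at its start either, since by strong connectivity a dead agent would have killed a live one in the first step. Therefore
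$$n=\sum_c\ell_c=\mu A\le N.$$

The agents thus halt, with the correct output, exactly in the first trial with $N\ge n$. That trial has $N<2n$, which gives the time and space bounds. ∎

## 6. Using more memory: proof of Theorem 4

Here we store the equations, as in [10]. First list the distinct inputs with at most $n+1$ MAX instructions, and take their level sets as the classes. The public memory holds the input value of each class and a homogeneous linear system satisfied by $(n_c)$. The system is initially empty. Let $Y$ be its solution space.

If $\dim Y=1$, the frequencies are determined. Otherwise $Y$ contains a nonzero $y\ge0$ with a zero coordinate. To see this, start at the positive vector $(n_c)$. Move along a nonparallel direction in $Y$ that has a negative coordinate, until a coordinate first vanishes. The generator finds such a $y$ by linear programming.

Let $S$ be the union of the classes with $y_c=0$, and obtain a vector $r$ satisfying (1). There are two cases.

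* If $r$ is not constant on some class $c$, split that class and substitute the sum of two new variables for its variable. This raises $\dim Y$ by one.
* Otherwise add the equation $\sum_c r_cn_c=0$. By (1), $\sum_c r_cy_c>0$, so this lowers $\dim Y$ by one.

There are never more than $n$ classes, so there are fewer than $2n$ iterations.

In a directed network, obtain $r$ from PROBE$(S)$ and read it with $O(n)$ instructions. This gives $Q=O(n^2)$.

In an undirected network, the multigraphs in Lemma 1 are symmetric, and $r$ can be made sparse. The agents EXCHANGE their class names. One MAX selects adjacent classes $c\subseteq S$ and $c'\not\subseteq S$. Define
$$r_i=\begin{cases}\text{the number of messages received from }c,& i\in c',\\ -(\text{the number of messages received from }c'),& i\in c,\\ 0,&\text{otherwise.}\end{cases}$$
By symmetry, $r$ satisfies (1). It is supported on two classes, so $O(1)$ instructions suffice to test and read it. This gives $Q=O(n)$.

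Lemma 1(a) and (b) complete the proof. ∎

## 7. Scope

The algorithms assume a fixed set of agents and a synchronous start, and they are not linear iterations. I do not claim that the exponent 4 is optimal. It remains open whether directed networks allow nearly quadratic time with logarithmic messages, as undirected networks do by Theorem 4.
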